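\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Lepton-number feedback and the pulsar kick from active-sterile
neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the momentum asymmetry of resonantly produced sterile neutrinos
in a magnetized protoneutron star, without assuming adiabatic conversion or a
fixed matter potential. In the non-adiabatic regime, the lepton number left
behind by the emission moves the resonance to the tail of the thermal
spectrum. It stays there as long as the leakage of lepton number is below an
explicit threshold. We derive a lower bound on the asymmetry of this state and
an upper bound for arbitrary histories and field geometries. Both hold to all
orders in the magnetic term of the potential, and they meet for steady emission
in weak fields. For an isolated fluid element the kick is found in closed
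form. For a mass of $7$ keV and $\sin^22\theta=10^{-11}$, the asymmetry at
$10^{14}$ g\,cm$^{-3}$ is a hundred times that of an adiabatic resonance layer.
At equal emitted energy, the field needed for the kick drops from about
$10^{17}$ G to $2\times10^{15}$ G.
\end{abstract}

\maketitle

\section{Introduction}

Many neutron stars leave their birthplace at several hundred kilometers per
second, and the origin of this recoil is still debated \cite{review}.
Neutrinos remove almost all of the binding energy, about $3\times10^{53}$ erg,
so an asymmetry of one percent in their emission would be enough. Kusenko and
Segr\`e observed that resonant oscillations can supply it, because a magnetic
field makes the matter potential depend on the direction of propagation. The
known neutrinos are too light for this purpose, but a sterile neutrino of keV
mass has a resonance inside the protoneutron star \cite{KS}.

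Barkovich, D'Olivo, and Montemayor (BDM) \cite{BDM} described the conversion in
terms of a shell of radius $R$ and half-thickness $\delta$. For the ratio of
the net momentum of the sterile neutrinos to their energy they found
$\epsilon=4\delta/3R$, which calls for fields of about $10^{17}$ G. They later
included the variation of the temperature across the shell \cite{BDM2}. These
calculations assume adiabatic conversion and a potential unaffected by the
emission. The first assumption fails at the mixing angles to which X-ray
searches now confine sterile dark matter \cite{xray}. The second also fails,
since the escaping particles leave behind a lepton number that lowers the
potential \cite{AFP,RZ,feedback,RQ}.

This feedback has entered the kick problem in two ways. Fuller \emph{et al.}\
\cite{FKMP} considered off-resonant emission after the potential has relaxed.
They obtained kicks with $10^{15}$--$10^{16}$ G, but for
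$\sin^2\theta\sim10^{-8}$. Kishimoto \cite{Kish} followed numerically the
resonant emission of isolated fluid elements, with a rate estimated from the
collision frequency and the width of the resonance. He noticed that the
anisotropy is large when the resonance has moved to high energies, where the
emission dies out. His kick, $2000$ km\,s$^{-1}$, was obtained with $10^{17}$ G
and $\sin^22\theta=10^{-9}$. This is the closest precedent of the present work.

Here we treat the resonant mechanism analytically with both assumptions
removed. The main result is that the feedback can hold the resonance at an
energy $xT$ well above the temperature $T$, where in a weak field
\begin{equation}
\epsilon\simeq\epsilon_0\,x(x-3),\qquad \epsilon_0=\frac{2aT}{3m^2}.
\label{main}
\end{equation}
In this expression $m$ is the sterile mass and $a$ is the magnetic part of the
potential. The large nonmagnetic potential, which suppresses $\delta/R$, has
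dropped out. We also show that for $x\geq6$ no other evolution of the lepton
number gives a larger kick, in the sense made precise below.

Section II extends the calculation of the resonance shell to any degree of
adiabaticity. Section III gives the asymmetry in the non-adiabatic regime and
the two bounds. The feedback is incorporated in Section IV. Section V evaluates
the results for the stellar conditions used by BDM, and Section VI states what
remains open.

\section{Resonant conversion at arbitrary adiabaticity}

We take $\nu_\tau$ to be mixed with the sterile state, with $\theta\ll1$, and
write $s=\sin2\theta$. As in Ref.~\cite{BDM}, gravitational redshift is
ignored. The potential for a $\bar\nu_\tau$ of momentum $\mathbf k$ is
\cite{pot,BDM}
\begin{equation}
V=b+\mathbf a\cdot\hat{\mathbf k},\qquad b=b_0-\beta n,\qquad
\beta=2\sqrt2\,G_F .
\label{V}
\end{equation}
Here $n$ is the density of $\nu_\tau$ minus that of $\bar\nu_\tau$. If the other
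neutrino flavors carry no lepton number, $b_0=G_F(1-Y_e)N_B/\sqrt2$, where $N_B$
is the baryon density and $Y_e$ the electron fraction. For classical nucleons
and degenerate electrons of chemical potential $\mu_e$,
\begin{equation}
\mathbf a=-\sqrt2\,G_F\left[\frac{(3+Y_e)N_B}{5Tm_n}
+\frac{\mu_e}{4\pi^2}\right]e\mathbf B .
\label{a}
\end{equation}
The bounds derived below do not depend on this particular form. We put
$a=|\mathbf a|$ and $\mathbf a\cdot\hat{\mathbf k}=au$, and assume $b>a$. Then
only antineutrinos resonate, at the energy $k=m^2/2V$. They are trapped and in
local equilibrium, so that
\begin{equation}
f=\frac1{e^{x+\eta}+1},\qquad x=\frac kT,\qquad
n=\frac{T^3}{6\pi^2}\,\eta\,(\eta^2+\pi^2),
\label{f}
\end{equation}
where $\mu=\eta T\geq0$ is the chemical potential of $\nu_\tau$.

Consider first a given spherical star in a uniform field, with $V$ decreasing
outward. For each $k$ and $u$ the resonance is a sphere of radius $R(k,u)$. The
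off-diagonal element of the Hamiltonian is $H=m^2s/4k$. A ray that crosses the
sphere with direction cosine $w$ has the Landau-Zener conversion probability
$p=1-e^{-\tau/w}$, with
\begin{equation}
\tau=\frac{2\pi H^2}{|\partial_rV|}=\frac\pi2\,s^2Vh,\qquad
h=\frac{V}{|\partial_rV|}.
\label{tau}
\end{equation}
For $\tau\gtrsim1$ we assume, with BDM, that the crossing is coherent and that
the incident active antineutrinos are thermal.

Each ray crosses the sphere twice, as discussed for radial rays in
Ref.~\cite{RQ}. The sterile occupation number is $pf$ after the first crossing
and $(1-p)pf+pf=(1-e^{-2\tau/w})f$ after the second. The element of projected
area is $2\pi R^2w\,dw$. Hence the sterile luminosity is
\begin{equation}
\frac{dL_s}{dk\,d\Omega}=\frac{k^3}{(2\pi)^3}\,\pi R^2f(R)\,\Phi(\tau),
\qquad \Phi(\tau)=1-2E_3(2\tau),
\label{Phi}
\end{equation}
where $E_j(z)=\int_0^1w^{j-2}e^{-z/w}dw$.

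To first order in the field, $R(k,u)=R+u\delta$ with $\delta=-a/b'$, where the
primes denote radial derivatives. Moreover,
$\partial_u\ln\tau=-(a'+b''\delta)/b'=\delta'$. We multiply Eq.~(\ref{Phi}) by
$u$ and integrate over directions. The momentum emitted along $\mathbf a$ per
unit time is
\begin{equation}
F=\frac13\int dk\,\frac{dL_s}{dk}
\left[\frac{2\delta}R+\delta\,\partial_r\ln f
+\frac{4\tau E_2(2\tau)}{\Phi(\tau)}\,\delta'\right].
\label{F}
\end{equation}
The coefficient of $\delta'$ goes from $1$ at $\tau=0$ to $0$ in the adiabatic
limit.

For an adiabatic and isothermal shell, Eq.~(\ref{F}) gives
$\epsilon=2\delta/3R$. This is half the value of Ref.~\cite{BDM}, where the flux
factor $w$ was kept in the total momentum but not in its component along the
field. If the profiles vary on the scale $R$, all three terms are of order
$\delta/R\sim a/b$. Giving up adiabaticity therefore does not by itself lower
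the required field. For that, $b$ must change.

\section{Momentum asymmetry in the non-adiabatic regime}

From now on we work at leading order in $s^2$, which is appropriate for
$\tau\ll1$. Reabsorption then drops out, and no symmetry of the star or of the
field is needed. If $\Gamma$ is the collision rate of the active antineutrinos,
the sterile occupation number grows at the rate \cite{AFP}
\begin{equation}
\frac{H^2\Gamma f}{(V-m^2/2k)^2+\Gamma^2/4}\simeq
2\pi H^2f\,\delta_D\!\left(V-\frac{m^2}{2k}\right),
\label{rate}
\end{equation}
where $\delta_D$ is the Dirac function and we have used $\Gamma\ll V$. The
integral of Eq.~(\ref{rate}) along a ray is $f\tau/w$, in agreement with the
Landau-Zener formula. At this order the resonant emission is thus independent
of the mean free path (see also Ref.~\cite{CKY}).

We integrate Eq.~(\ref{rate}) over momenta, using $|dk/dV|=2k^2/m^2$, and define
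\begin{equation}
q(V)=Ck^3f\,\big|_{k=m^2/2V},\qquad C=\frac{m^2s^2}{8\pi}.
\end{equation}
The number, the energy, and the momentum along $\mathbf a$ emitted per unit
volume and time are
\begin{equation}
J=\langle q/k\rangle,\qquad Q=\langle q\rangle,\qquad g=\langle uq\rangle .
\label{JQg}
\end{equation}
The brackets mean $\frac12\int_{-1}^1du$, with $V=b+au$. Differentiation gives
\begin{equation}
\frac{dq}{dV}=\frac{2T}{m^2}\,\varphi\,q,\qquad
\varphi=x\,[\,x(1-f)-3\,].
\label{phi}
\end{equation}
To first order in the field $g=(a/3)\,dq/dV$, and so
\begin{equation}
g=\epsilon_0\,\varphi\,Q .
\label{lin}
\end{equation}
For $f\ll1$ this is Eq.~(\ref{main}). The asymmetry changes sign near $x=3$ and
grows quadratically beyond it.

Notice that $J$ and $Q$ are even in $a$. To first order in $B$, the emission
leaves a spherical star spherical and does not alter its evolution. The thermal
readjustment that Janka and Raffelt \cite{JR} raised against deformed
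neutrinospheres is therefore absent. The loss of momentum does drive a diffusive
flux of active neutrinos, of order $g/\Gamma$, but this is negligible compared
with the net sterile flux, of order $gh$.

To go beyond first order, choose $\ell>0$ and put $\xi=3\epsilon_0\ell$. Let
$\mathcal L(\xi)=\coth\xi-1/\xi$ be the Langevin function, which is the mean of
$u$ with weight $e^{\xi u}$. Define
\begin{equation}
G(u)=\frac12\int_{-1}^u e^{\xi(u'-u)}\,[\mathcal L(\xi)-u']\,du' .
\end{equation}
This function vanishes at $u=\pm1$. It is nonnegative, because $e^{\xi u}G$
first increases and then decreases. It satisfies
$dG/du+\xi G=(\mathcal L-u)/2$, whose integral gives $\int G\,du=\mathcal L/\xi$.
Now multiply this differential equation by $q(b+au)$ and integrate by parts.
Since $dq/du=3\epsilon_0\varphi q$, we obtain the identity
\begin{equation}
g-\mathcal L(\xi)\,Q=3\epsilon_0\int_{-1}^1G(u)\,(\varphi-\ell)\,q\,du .
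\label{id}
\end{equation}

A lower bound follows at once. The smallest resonant energy, in units of $T$, is
\begin{equation}
x_+=\frac{m^2}{2T(b+a)} .
\end{equation}
Suppose that $x_+\geq x_1$, where
$\varphi_1\equiv x_1[x_1(1-e^{-x_1})-3]>0$. As $f\leq e^{-x}$, we have
$\varphi\geq\varphi_1$ in every direction. Taking $\ell=\varphi_1$ in
Eq.~(\ref{id}),
\begin{equation}
g\geq\mathcal L(3\epsilon_0\varphi_1)\,Q\qquad(x_+\geq x_1).
\label{lower}
\end{equation}

For the upper bound we use $\varphi\leq x(x-3)$, $f\leq e^{-x-\eta}$, and
$\mathcal L(\xi)\leq\xi/3$. Equation (\ref{id}) then yields
\begin{equation}
g\leq\epsilon_0\left[\ell Q+CT^3e^{-\eta}\psi(\ell)\right],\qquad
\psi(\ell)=\max_{x>0}\,x^3e^{-x}\,[x(x-3)-\ell].
\label{local}
\end{equation}
The maximum lies at some $X>3$, and the stationarity condition is
\begin{equation}
\ell=\frac{X(X-2)(X-6)}{X-3}.
\label{ell}
\end{equation}
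The right side is negative for $3<X<6$ and increases from zero to infinity for
$X\geq6$. Thus Eq.~(\ref{ell}) pairs each $\ell\geq0$ with a unique $X\geq6$.

The same bound holds for $-g$. Indeed, the substitution $u\to-u$ replaces
$\varphi$ by $-\varphi$, and $f\leq1/2$ implies $-\varphi\leq x(3-x/2)\leq9/2$.
For $\ell\geq9/2$ the right side of Eq.~(\ref{id}) is then nonpositive. For
$\ell<9/2$, the quantity that replaces $\psi$ is at most
\begin{equation*}
\max_{x>0}\,x^4e^{-x}\left(3-\frac x2\right)=\frac{243}2e^{-3}<6.1,
\end{equation*}
whereas $\psi(\ell)\geq216\,e^{-6}(18-9/2)>7.2$.

Let $\mathbf P$ and $E_s$ be the total momentum and energy emitted in any region
and time interval. Let $\bar\epsilon_0$ be the largest value of $\epsilon_0$
there, and put $W=\int CT^3e^{-\eta}\,d^3r\,dt$. Integration of
Eq.~(\ref{local}) gives $|\mathbf P|\leq\bar\epsilon_0[\ell E_s+W\psi(\ell)]$
for every $\ell\geq0$. If $E_s/W<216\,e^{-6}$, we choose the $\ell$ for which
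$X^3e^{-X}=E_s/W$. Otherwise we choose $\ell=0$ and $X=6$. In both cases
\begin{equation}
|\mathbf P|\leq\bar\epsilon_0\,X(X-3)\,E_s .
\label{upper}
\end{equation}
The choice $\ell=0$ in Eq.~(\ref{local}) also gives a limit that does not contain
the sterile mass,
\begin{equation}
|\mathbf P|\leq\frac{324}{\pi e^6}\,s^2\int aT^4e^{-\eta}\,d^3r\,dt .
\label{upper2}
\end{equation}

Nothing has been assumed here about the transport of heat or lepton number.
Both bounds remain valid if $\eta$ is set to zero in $W$ and in
Eq.~(\ref{upper2}), so its history need not be known. They are also sharp. By
Eq.~(\ref{lin}), a uniform region that emits steadily at some $x\geq6$ in a weak
field attains Eq.~(\ref{upper}), up to relative corrections of order $f$. For
$x=6$ it attains Eq.~(\ref{upper2}) as well.

\section{Lepton-number feedback}

Each escaping antineutrino raises the tau lepton number by one unit. For a fluid
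element we can therefore write
\begin{equation}
\frac{d}{dt}(b+a)=-\beta\,(J-S),
\end{equation}
where $S$ collects, by definition, every process other than the conversion. At
fixed $b_0$ and $a$, it is the net rate per unit volume at which transport
removes tau lepton number. In terms of $x_+$,
\begin{equation}
\frac{dx_+}{dt}=\frac{2\beta Tx_+^2}{m^2}\,(J-S)-\frac{x_+}T\frac{dT}{dt}.
\label{xdot}
\end{equation}

We begin with a weak and constant field and a constant temperature, so that
$x_+\simeq x$ and $J=CT^2x^2f$. Dividing $g$ and $Q$ by $dx/dt$, we find for the
momentum $\mathcal P$ and the energy $\mathcal E$ emitted per unit volume
\begin{equation}
\frac{d\mathcal P}{dx}=\frac{aT}{3\beta}\,[x(1-f)-3]\,\frac J{J-S},\qquad
\frac{d\mathcal E}{dx}=\frac{m^2}{2\beta x}\,\frac J{J-S}.
\label{dP}
\end{equation}
For an isolated element, the case studied in Ref.~\cite{Kish}, $S=0$ and the
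rate cancels. Between $x_i$ and $x_f$,
\begin{equation}
\mathcal P=\frac{aT}{6\beta}\left[(x_f-3)^2-(x_i-3)^2-\zeta\right],\qquad
\mathcal E=\frac{m^2}{2\beta}\ln\frac{x_f}{x_i},
\label{closed}
\end{equation}
where $\zeta=2\int xf\,dx$ lies between $0$ and $\pi^2/6$. The elapsed time is
\begin{equation}
t=\frac{4\pi}{\beta s^2T^3}\int_{x_i}^{x_f}\frac{dx}{x^4f},
\label{time}
\end{equation}
with $\eta(x)$ fixed by $b_0-\beta n=m^2/2xT$. By Eq.~(\ref{a}), the prefactor of
$\mathcal P$ contains neither $G_F$ nor the oscillation parameters. At late times
$x_f$ grows as $\ln(\beta s^2T^3t)$, so the kick depends on the mixing angle only
through the square of a logarithm.

A leakage of lepton number keeps the emission from dying out. For $x\geq3$ the
function $J$ decreases to zero with increasing $x$, and the growth of $\eta$ only
steepens this decrease. Any constant $S$ with $0<S<J(3)$ therefore determines a
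unique point $J(x)=S$ in this range, and it attracts every solution that starts
at $x\geq3$. An element that starts lower reaches it too, provided $J>S$ along
the way. We say that the resonance is captured. The element then radiates
steadily with the asymmetry (\ref{main}), and for $x\geq6$ it saturates
Eq.~(\ref{upper}).

Capture does not require a constant leakage, a constant temperature, or a weak
field. Choose $x_1$ with $\varphi_1>0$, and let $J_1(t)$ be the value that $J$
takes when $x_+=x_1$, for the instantaneous $b_0$, $a$, and $T$. Suppose that
$x_+\geq x_1$ at some time, and that afterwards
\begin{equation}
S<J_1,\qquad \frac{dT}{dt}\leq0 .
\label{cond}
\end{equation}
The right side of Eq.~(\ref{xdot}) is then positive at $x_+=x_1$, so $x_+$ cannot
fall below $x_1$. Equation (\ref{lower}) applies at all later times. If the field
keeps a common direction, the emission from any set of such elements satisfies
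\begin{equation}
\epsilon=\frac{|\mathbf P|}{E_s}\geq\mathcal L(3\epsilon_0\varphi_1),
\label{result}
\end{equation}
with $\epsilon_0$ taken at its smallest value. For $x_1=6$ we have
$\varphi_1=17.9$, and in a weak field the bound is very nearly $12\,aT/m^2$. The
sterile momentum points along $\mathbf a$, and the star recoils along
$\mathbf B$.

The threshold $J_1$ is easily bounded. Changing variables in Eq.~(\ref{JQg})
gives $J=(Cm^2/4a)\int f\,dk$, taken between $k_\pm=m^2/2(b\pm a)$. In this
interval $f(k)\geq f(k_+)e^{-(k-k_+)/T}$, and $k_--k_+\geq4ak_+^2/m^2$. Hence
\begin{equation}
J_1\geq CT^2x_1^2f(x_1)\,\frac{1-e^{-y}}y,\qquad y=6\epsilon_0x_1^2 ,
\label{J1}
\end{equation}
with equality in the weak-field limit.

When the leakage is due to diffusion on a static background, the condition
(\ref{cond}) can be expressed in terms of the stellar profiles. For
$\Gamma=\kappa\rho k^2$, with $\rho$ the mass density, the lepton flux is
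$-D\nabla\mu$ with $D=1/(6\pi^2\kappa\rho)$ \cite{RQ}. Thus
$\partial_tn=\nabla\cdot(D\nabla\mu)+J$. Let $\mu_1(\mathbf r)$ be the chemical
potential at which $x_+=x_1$, and suppose that in some bounded region
\begin{equation}
S_1\equiv-\nabla\cdot(D\nabla\mu_1)<J_1 .
\label{S1}
\end{equation}
If $\mu>\mu_1$ holds initially in the region and at all times on its boundary,
then it always holds inside. To see this, consider the first contact. There
$\mu-\mu_1$ would have a spatial minimum equal to zero, so that
$\nabla\cdot(D\nabla\mu)\geq-S_1$ and $\partial_tn\geq J_1-S_1>0$. This is
impossible, because $\mu$ cannot be increasing at that point. Equation
(\ref{result}) therefore applies to the whole region.

\section{Numerical results}

For a direct comparison we use the conditions of BDM at the core radius
$R_c=10$ km: $\rho=10^{14}$ g\,cm$^{-3}$, $T=40$ MeV, and $Y_e=0.08$. We write
$B=B_{16}\times10^{16}$ G. Equations (\ref{V}) and (\ref{a}) give
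\begin{equation}
b_0=3.5\ \mathrm{eV},\qquad a=9.9\times10^{-3}B_{16}\ \mathrm{eV}.
\end{equation}
In their power-law model, $\rho\propto r^{-4}$ and $T\propto r^{-4/3}$. Then
$\delta/R=a/4b_0$, and their formula gives $\epsilon=9.5\times10^{-4}B_{16}$.

We take $m=7$ keV and $s^2=10^{-11}$. This mixing is at the level of the X-ray
limits that apply if the sterile neutrino is all of the dark matter \cite{xray}.
Table \ref{tab} lists the properties of the captured state for $x_1=6$, including
two lower temperatures to show the effect of cooling. The asymmetry is about a
hundred times the BDM value and is insensitive to $T$. The leakage that can be
withstood, however, falls quickly as the matter cools.

\begin{table}[ht]
\caption{The captured state at $\rho=10^{14}$ g\,cm$^{-3}$ for $m=7$ keV,
$s^2=10^{-11}$, and $x_1=6$, in a weak field. The asymmetry scales as $m^{-2}$,
and $J_1$ approximately as $m^2s^2$. At $10^{16}$ G the asymmetry is lower by
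less than $1\%$, and the bound (\ref{J1}) by about $40\%$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$T$ (MeV) & $\eta$ & $\epsilon_0\varphi_1/B_{16}$ & $J_1/N_B$ (s$^{-1}$)\\
\hline
40 & 3.8 & 0.096 & 0.20\\
35 & 4.6 & 0.093 & 0.073\\
30 & 5.5 & 0.090 & 0.021
\end{tabular}
\end{ruledtabular}
\end{table}

BDM assign half of the binding energy to sterile neutrinos, so they need
$\epsilon=0.02$. At $R_c$ this requires $8\times10^{16}$ G in one of their models
and $3\times10^{17}$ G in the other. With the same energy, Eq.~(\ref{result})
shows that the captured state needs only
\begin{equation}
B\simeq2\times10^{15}\left(\frac m{7\ \mathrm{keV}}\right)^2\ \mathrm G .
\label{B}
\end{equation}
For a general emitted energy and a star of $1.4M_\odot$, the recoil velocity is
\begin{equation}
v\gtrsim110\,B_{16}\left(\frac{7\ \mathrm{keV}}m\right)^2
\frac{E_s}{10^{52}\ \mathrm{erg}}\ \mathrm{km\,s^{-1}},
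\end{equation}
as long as $3\epsilon_0\varphi_1\lesssim1$. The BDM formula gives
$1.1$ km\,s$^{-1}$ in place of $110$ km\,s$^{-1}$.

At $40$ MeV the captured matter has $n\simeq0.22N_B$. The condition $S<J_1$ then
means that lepton number must take longer than about one second to leave. In the
power-law model, neglecting $b$ against $b_0$, the parameter $\eta$ is constant
and $D\propto r^4$, so that $S_1=44D\mu_1/9r^2$. With
$\kappa=0.7\times10^{-25}$ MeV$^{-5}$ \cite{BDM}, this is between $0.5N_B$ and
$0.6N_B$ per second at $R_c$. In that rapidly leaking atmosphere, capture at
$x\geq6$ requires $s^2\gtrsim3\times10^{-11}$.

An element with no initial lepton number starts at $x_i=0.18$. On the way to
$x=3$ the rate $J$ stays above $0.5N_B$ per second. Its minimum on this path
scales as $m^6s^2$, which limits the gain from lowering the mass. If the element
is isolated, Eq.~(\ref{time}) gives $x_f\simeq14$ one second after it passes
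$x=3$. For $B\lesssim4\times10^{15}$ G, Eq.~(\ref{closed}) then yields
$\mathcal P/\rho\simeq160\,B_{16}$ km\,s$^{-1}$, at a cost of $7$ MeV per baryon.
The mean asymmetry is $0.07B_{16}$, so the enhancement is present with or
without leakage.

We now check the approximations. At $x=6$ and $40$ MeV, $V=0.1$ eV and
$\Gamma/V\simeq2\times10^{-5}$. The off-resonant emission of neutrinos is at most
$s^2/4$ times their collision rate, or $10^{-3}N_B$ per second, and is
negligible. For $h=5$ km, Eq.~(\ref{tau}) gives $\tau=0.04$. The ratio
$\Phi/4\tau$ then indicates a reabsorption of $14\%$, rising to nearly $30\%$ for
$s^2=3\times10^{-11}$. A further crossing in the envelope has a comparable
effect. At the start of the evolution $b$ is much larger, and $\tau\simeq0.7$
for $h=2.5$ km. We estimate that this slows the approach to $x=3$ by a factor of
two or three. It has little effect on the momentum, which is generated later.

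Finally, suppose that $aT^4/\rho$ nowhere exceeds its value at $R_c$. Equation
(\ref{upper2}) with $\eta=0$ then gives, for emission during a time $t$,
\begin{equation}
v\leq70\,B_{16}\,\frac{s^2}{10^{-14}}\,\frac t{1\ \mathrm s}\
\mathrm{km\,s^{-1}} .
\end{equation}
For $s^2\leq10^{-15}$ and $B\leq10^{16}$ G, resonant antineutrino emission
therefore cannot produce $100$ km\,s$^{-1}$ in ten seconds, whatever the sterile
mass and the transport of lepton number.

\section{Final remarks}

Lepton-number feedback increases the resonant asymmetry in two ways. It reduces
the isotropic potential, against which the magnetic term has to compete, and it
moves the resonance to a steep part of the spectrum. Together they replace
$\delta/R$ by Eq.~(\ref{main}). Fields in the range proposed for the
off-resonant mechanism \cite{FKMP} then suffice at equal emitted energy, with
$\sin^22\theta$ about three orders of magnitude smaller.

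The scope of these results should be kept in mind. Equations (\ref{upper}) and
(\ref{upper2}) assume only local equilibrium, $\eta\geq0$, and leading order in
the mixing. Equation (\ref{result}) holds wherever the resonance has been
captured and Eq.~(\ref{cond}) is satisfied. We have not computed how much energy
a real star emits in that state, and $E_s$ is an input here, as it is in
Ref.~\cite{BDM}. Layers of lower density have a smaller $\epsilon_0$, and those
with $x<3$ contribute with the opposite sign, so Eq.~(\ref{B}) is not a
prediction for a complete stellar model. Nor have we studied the stability of
the captured state when the cooling reacts on the transport of lepton number.
These questions call for an evolutionary calculation. To first order in $B$ it
can be spherical and need not include the field, since Eq.~(\ref{lin}) gives the
kick from the profiles obtained at $B=0$.

\end{document}
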